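# On Closed Graphs, Closed Sections and Multi-Utility Representation on Mixture Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** McCarthy, Mikkola and Thomas (2021) ask whether a preorder on a mixture space that satisfies independence, and whose graph is closed in the weak topology, must be represented by a family of mixture-preserving utilities. This paper shows that it must, in every dimension. The proof uses convexity to turn control at the corners of a box into control on the whole box. It also gives a necessary and sufficient axiom that involves no topology, and it extends to non-transitive preferences. Closed sections yield bounded mixture-preserving utilities on bounded domains that admit countable mixtures. For lotteries on a compact metric prize space, closed sections guarantee continuous Bernoulli utilities exactly when that space is finite, and Borel ones exactly when it is countable.

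*Key Words:* Mixture space, incomplete preferences, closed graph, section continuity, multi-utility representation

*JEL Classification:* C60, D01, D81

> *Of all the axioms of utility theory, the completeness axiom is perhaps the most questionable.* — Aumann (1962)

> *Closedness is also necessary; we leave it as an open question whether it is sufficient.* — McCarthy, Mikkola and Thomas (2021)

## 1 Introduction

The theorem of Herstein and Milnor (1953) represents a complete, transitive, independent and mixture continuous preference by one mixture-preserving utility, on a domain of any dimension. Without completeness, the natural goal is a *family* of such utilities whose unanimous ranking is the preference. The continuity postulate that this requires has been known only under additional restrictions.

In finite dimensions, a mixture continuity postulate is enough (Shapley and Baucells 1998). For lotteries on a compact metric space, Dubra, Maccheroni and Ok (2004) show that a closed graph is equivalent to representation by continuous Bernoulli utilities. Evren (2008) shows that compactness cannot be dropped from their theorem. Leonetti (2022) treats simple lotteries, where countable and uncountable prize sets behave differently.

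The closest earlier work is McCarthy, Mikkola and Thomas (2021), henceforth MMT, who study arbitrary mixture spaces. They prove that mixture continuity suffices in countable dimension, or together with an axiom of countable domination, but not in general. They then give the domain its weak topology, in which closed sections and a closed graph are both necessary. They show that closed sections are not sufficient, and ask whether a closed graph is.

The boxes used below are modelled on those of Ghosh, Khan and Uyanik (2023), who do not consider this question. Building on Shafer (1974) and Yamazaki (1983), they pass from openness along lines to joint openness. They move a short way from a point in finitely many directions, and let convexity fill in the box spanned by the resulting corners. Their examples show that this fails at a curved boundary and in infinite dimensions, because the box is no longer a neighbourhood. A general mixture space has both defects.

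I take one corner in *every* direction and give up the requirement that the box be a neighbourhood. Under independence only differences of prospects matter. If two boxes are suitably centred, their *difference* has an internal point, even when neither box has one. An internal point is all that the separation theorem needs.

This observation has a short proof, and the paper makes three contributions around it.

1. Theorem 1 answers the question of MMT affirmatively, and adds an equivalent axiom stated in terms of mixtures alone.
2. Theorems 2 and 3 determine what survives for lotteries when only the sections are closed.
3. Theorem 4 drops transitivity.

The passage from a preference to its cone of differences, and from a closed cone to a family of utilities, is standard in the papers cited above. The new step in Theorem 1 is the passage from the graph to the cone on an arbitrary domain.

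*Plan of the paper.* Section 2 states the equivalence theorem and its corollaries. Section 3 turns to closed sections and to lotteries, and Section 4 to non-ordered preferences. Section 5 concludes. All proofs are in Section 6.

## 2 Representation of Closed Mixture Preorders

A *mixture space* $M$ is a non-empty convex subset of a real vector space; abstract mixture sets are covered in Corollary 2. A function $u:M\to\mathbb R$ is *mixture-preserving* if
$$u(\lambda x+(1-\lambda)y)=\lambda u(x)+(1-\lambda)u(y)\qquad\text{for all }x,y\in M,\ \lambda\in[0,1].$$
The *weak topology* on $M$ is the coarsest topology in which all such functions are continuous.

A binary relation $\succsim$ on $M$ is *independent* if, for all $x,y,z\in M$ and $\lambda\in(0,1)$,
$$x\succsim y\iff \lambda x+(1-\lambda)z\succsim\lambda y+(1-\lambda)z .$$
A *mixture preorder* is a reflexive, transitive and independent relation. Its *upper* and *lower sections* at $x$ are $\{y\mid y\succsim x\}$ and $\{y\mid x\succsim y\}$.

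**Definition 1.** A *multi-representation* of $\succsim$ is a non-empty set $\mathcal U$ of mixture-preserving functions such that $x\succsim y$ if and only if $u(x)\ge u(y)$ for all $u\in\mathcal U$.

### 2.1 Preferences on a Mixture Space

**Definition 2.** A *box about* $x\in M$ is a set of the form
$$Q(x,\varepsilon)=\operatorname{co}\{\,x+\varepsilon(z)(z-x)\mid z\in M\,\},\qquad \varepsilon:M\to(0,1].$$
The relation $\succsim$ is *box continuous* if, whenever $x\not\succsim y$, there are boxes $Q$ about $x$ and $Q'$ about $y$ such that $p\not\succsim q$ for all $p\in Q$ and $q\in Q'$.

The number $\varepsilon(z)$ is a tolerance for contamination by the prospect $z$. Box continuity asks that the failure of $x\succsim y$ survive every finite mixture of tolerated contaminations of the two prospects.

**Theorem 1.** *For a mixture preorder $\succsim$ on a mixture space $M$, the following are equivalent.*

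*(a) $\succsim$ has a multi-representation.*

*(b) The graph of $\succsim$ is closed in $M\times M$, where $M$ has the weak topology.*

*(c) $\succsim$ is box continuous.*

The implication (b) $\Rightarrow$ (a) is the statement left open by MMT. No assumption is made on the dimension or shape of $M$, or on the order structure of $\succsim$.

**Remark 1.** On a polytope every box about $x$ is a neighbourhood of $x$. This is the geometric fact behind the open graph theorems of Ghosh, Khan and Uyanik. It already fails on a disk: if $x$ is a boundary point and $\varepsilon\equiv\frac12$, the box is a smaller disk tangent at $x$. Theorem 1 shows that for mixture preorders this failure does no harm.

### 2.2 Other Topologies and Other Domains

In applications the domain usually comes with its own topology. Any locally convex one will do.

**Corollary 1.** *Let $M$ be a convex subset of a locally convex space. Every mixture preorder on $M$ whose graph is closed in the relative topology has a multi-representation.*

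The corollary does not assert that the utilities are continuous in that topology, which would be false by Evren (2008). Local convexity is essential, as a classical example shows.

**Example 1.** Let $M=L^0[0,1]$, with convergence in measure, and let $x\succsim y$ mean $x\ge y$ almost everywhere. This mixture preorder has a closed graph. A non-constant increasing mixture-preserving function would give a positive linear functional $f$ and some $g\ge0$ with $f(g)>0$. Repeated bisection then gives nested intervals $I_n$ of length $2^{-n}$ with $f(g1_{I_n})>0$. The function
$$h=\sum_n \frac{g1_{I_n}}{f(g1_{I_n})}$$
is finite almost everywhere, yet $f(h)\ge N$ for every $N$. So there is no multi-representation.

A *mixture set* in the sense of Herstein and Milnor is a set with an operation $x\lambda y$, $\lambda\in[0,1]$, such that
$$x1y=x,\qquad x\lambda y=y(1-\lambda)x,\qquad (x\mu y)\lambda y=x(\lambda\mu)y.$$
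It need not embed in a vector space. Independence, mixture-preserving functions and the weak topology are defined as before.

**Corollary 2.** *Conditions (a) and (b) of Theorem 1 are equivalent on every non-empty mixture set.*

## 3 Applications: Expected Multi-Utility with Closed Sections

For additive preorders on a whole normed space, Gerasimou (2015) shows that closed sections and a closed graph are equivalent. This section concerns bounded domains, such as sets of lotteries, where the two postulates come apart.

### 3.1 Bounded Utility Representation

A subset $M$ of a Hausdorff locally convex space *admits countable mixtures* if $\sum_n\lambda_nx_n$ converges to a point of $M$ whenever $x_n\in M$, $\lambda_n\ge0$ and $\sum_n\lambda_n=1$. On such a set, countably many corners can be tested against a single section. The device is a convex series argument in the style of Jameson (1972).

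**Theorem 2.** *Let $M$ be a non-empty bounded subset of a Hausdorff locally convex space that admits countable mixtures. Every mixture preorder on $M$ with closed upper sections has a multi-representation by bounded functions.*

Applying the theorem to the inverse relation gives the same conclusion from closed lower sections. The hypothesis on countable mixtures cannot be omitted.

**Example 2.** Let $M$ be the set of finitely supported lotteries on distinct prizes $c,d,a_1,b_1,a_2,b_2,\dots$, with the total variation norm. Put
$$e_n=\delta_c-\delta_d+\tfrac1n(\delta_{a_n}-\delta_{b_n}),$$
and let $p\succsim q$ if $p-q$ is a finite sum $\sum t_ne_n$ with all $t_n\ge0$. Such a sum must satisfy $t_n\le n\,q(\{b_n\})$ and $t_n\le n\,p(\{a_n\})$. Hence every section is a polytope, and so is closed. Every bounded increasing mixture-preserving $u$ satisfies $u(\delta_c)\ge u(\delta_d)$, as one sees by letting $n\to\infty$. But $\delta_c\not\succsim\delta_d$.

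### 3.2 Lotteries on a Compact Prize Space

Let $X$ be a non-empty compact metric space, and let $P(X)$ be the set of Borel probability measures on $X$ with the topology of weak convergence. A set $\mathcal V$ of bounded Borel functions on $X$ is an *expected multi-utility* for $\succsim$ if
$$p\succsim q\iff\int v\,dp\ge\int v\,dq\quad\text{for all }v\in\mathcal V .$$
By Theorem 2, a mixture preorder on $P(X)$ with closed sections always has a bounded multi-representation. The next result says when its members can be taken to be expectations.

**Theorem 3.** *Let $X$ be a non-empty compact metric space.*

*(a) Every mixture preorder on $P(X)$ with closed upper and lower sections has an expected multi-utility consisting of continuous functions if and only if $X$ is finite.*

*(b) Every such preorder has an expected multi-utility if and only if $X$ is countable.*

*In both parts the counterexamples can be chosen antisymmetric, with compact sections.*

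Thus the closed graph in the theorem of Dubra, Maccheroni and Ok cannot be replaced by closed sections on any infinite prize space.

**Remark 2.** Monotonicity restores the equivalence, by an argument of the kind used by Schmeidler (1969). Let $X=[0,1]$, and let $\succsim$ be a preorder with closed sections that respects first-order stochastic dominance. Suppose $p_n\succsim q_n$, $p_n\to p$ and $q_n\to q$. Let $F$ be the distribution function of $p$, and let $p^\varepsilon$ have distribution function $\max\{F(t-\varepsilon)-\varepsilon,0\}$ for $t<1$ and $1$ for $t\ge1$. By convergence in the Lévy metric, $p^\varepsilon$ dominates $p_n$ for large $n$, so $p^\varepsilon\succsim q_n$. Closed lower sections give $p^\varepsilon\succsim q$. Letting $\varepsilon\to0$, closed upper sections give $p\succsim q$.

## 4 Representation of Non-Ordered Preferences

Hara, Ok and Riella (2019) represent independent preferences over lotteries, without transitivity, by *coalitions* of utilities. Leonetti and Principi (2022) obtain compact convex coalitions for closed cones in Banach spaces. Box continuity is the exact condition for a representation of this type on an arbitrary mixture space.

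**Theorem 4.** *A reflexive and independent relation $\succsim$ on a mixture space $M$ is box continuous if and only if there is a non-empty collection $\mathbb U$ of non-empty convex sets of mixture-preserving functions, each compact in the topology of pointwise convergence, such that*
$$x\succsim y\iff\text{every }\mathcal U\in\mathbb U\text{ contains some }u\text{ with }u(x)\ge u(y).$$
*In particular, such a collection exists if the graph of $\succsim$ is closed in the weak topology, or in the relative topology of a locally convex space.*

## 5 Concluding Remarks

I close with three remarks.

The first is on dimension. For general convex-valued correspondences, the examples of Ghosh, Khan and Uyanik show that curvature and infinite dimension are real obstacles to the box argument. Independence removes both once the graph is closed, since a comparison can be moved along its own segment and then treated as a difference. Theorem 3 shows that independence does not remove the gap between sections and graph.

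The second is on the two kinds of representation. Theorem 1 provides mixture-preserving utilities, which is what MMT ask for. Whether these can be written as expectations is a further question. By Theorems 2 and 3(b), the first kind of representation can exist without the second.

The third is on what is not settled here. Theorem 2 gives a class of domains on which closed sections suffice for a multi-representation, and MMT show that they do not always suffice. I do not have a characterization of all the domains on which they do.

## 6 Proofs of the Results

Throughout, $V$ denotes the linear span of $M-M$. Since $M-M$ is convex and symmetric, every element of $V$ has the form $t(a-b)$ with $t>0$ and $a,b\in M$. Fix $x_0\in M$. Each linear functional $f$ on $V$ gives a mixture-preserving function $u_f(x)=f(x-x_0)$, and $u_f(x)-u_f(y)=f(x-y)$.

A point $w$ of a convex set $D\subseteq V$ is *internal* if for each $z\in V$ there is $t>0$ with $w+tz\in D$. I use the basic separation theorem (Aliprantis and Border 2006, Chapter 5) in the following form.

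> **(S)** If $A$ and $D$ are disjoint non-empty convex subsets of a real vector space and $D$ has an internal point $w$, then some non-zero linear functional $f$ satisfies $\sup_Df\le\inf_Af$.

Since $f\ne0$ and $w$ is internal, such an $f$ also satisfies $f(w)<\sup_Df$.

For a reflexive and independent relation $\succsim$, put
$$C=\{t(x-y)\mid t>0,\ x\succsim y\}.$$
This set contains $0$ and is invariant under positive scaling. The first two lemmas are standard.

**Lemma 1.** *For $x,y\in M$, one has $x\succsim y$ if and only if $x-y\in C$. If $\succsim$ is transitive, then $C$ is convex.*

*Proof.* Suppose $x-y=t(x'-y')$ with $t>0$ and $x'\succsim y'$. Then $x+ty'=y+tx'$, and independence gives
$$\frac{x+ty'}{1+t}=\frac{y+tx'}{1+t}\succsim\frac{y+ty'}{1+t}.$$
A second use of independence gives $x\succsim y$. The converse is immediate.

If $\succsim$ is transitive, $x\succsim y$ and $x'\succsim y'$, then
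$$\lambda x+(1-\lambda)x'\succsim\lambda y+(1-\lambda)x'\succsim\lambda y+(1-\lambda)y' .$$
So $\{x-y\mid x\succsim y\}$ is convex, and hence so is $C$. ∎

**Lemma 2.** *Let $\succsim$ be a mixture preorder, and let $D\subseteq V$ be a convex set that is disjoint from $C$ and has an internal point $w$. Then there is a linear $f$ with $f\ge0$ on $C$, $f\le0$ on $D$, and $f(w)<0$.*

*Proof.* Apply (S) with $A=C$. The functional $f$ is bounded below on the cone $C$, which contains $0$, so $\inf_Cf=0$. Hence $f(w)<\sup_Df\le0$. ∎

The next lemma is the main step.

**Lemma 3.** *Let $x,y\in M$, and put $m=\frac12(x+y)$ and $w=m-y$. If $Q$ is a box about $m$ and $Q'$ is a box about $y$, then $w$ is an internal point of the convex set $Q-Q'\subseteq V$.*

*Proof.* Write $Q=Q(m,\varepsilon)$ and $Q'=Q(y,\varepsilon')$. A box is convex and contains its centre. Hence $w\in Q-Q'$, and $Q$ contains $m+t(z-m)$ whenever $z\in M$ and $0\le t\le\varepsilon(z)$. The same holds for $Q'$ with centre $y$.

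Fix $a,b\in M$ and let $t=\min\{\varepsilon(a),\varepsilon(x),\varepsilon'(b)\}>0$. Moving $m$ towards $a$ and $y$ towards $b$ shows that $Q-Q'$ contains
$$[m+t(a-m)]-[y+t(b-y)]=w+t(a-b)-tw .$$
Because $m$ is the midpoint, $x-m=w$. Moving $m$ towards $x$ and leaving $y$ fixed therefore shows that $Q-Q'$ contains
$$[m+t(x-m)]-y=w+tw .$$
The midpoint of these two points is $w+\frac t2(a-b)$, and it lies in $Q-Q'$. Every vector of $V$ is a positive multiple of some $a-b$, so $w$ is internal. ∎

**Lemma 4.** *Let $\succsim$ be reflexive, independent and box continuous. If $x\not\succsim y$, there is a convex set $D\subseteq V$, disjoint from $C$, of which $\frac12(x-y)$ is an internal point.*

*Proof.* Let $m=\frac12(x+y)$. By independence, $m\not\succsim y$. Choose boxes $Q$ about $m$ and $Q'$ about $y$ such that $p\not\succsim q$ for all $(p,q)\in Q\times Q'$. By Lemma 1, $D=Q-Q'$ is disjoint from $C$. By Lemma 3, $m-y=\frac12(x-y)$ is internal to $D$. ∎

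**Lemma 5.** *Give $M$ the weak topology, or the relative topology of a locally convex space. Then every relation on $M$ with a closed graph is box continuous.*

*Proof.* In either topology, each $x\in M$ has a base of convex neighbourhoods, and $x+t(z-x)\to x$ as $t\downarrow0$ for each $z\in M$. Given a convex neighbourhood $N$ of $x$, choose $\varepsilon(z)$ so that the corner $x+\varepsilon(z)(z-x)$ lies in $N$. By convexity, $Q(x,\varepsilon)\subseteq N$.

If $x\not\succsim y$, closedness provides neighbourhoods of $x$ and $y$ whose product misses the graph. Each of them contains a box. ∎

**Proof of Theorem 1.** (a) $\Rightarrow$ (b). The graph is the intersection of the closed sets $\{(x,y)\mid u(x)\ge u(y)\}$, $u\in\mathcal U$.

(b) $\Rightarrow$ (c). This is Lemma 5.

(c) $\Rightarrow$ (a). Let $\mathcal U=\{u_f\mid f\text{ linear on }V,\ f\ge0\text{ on }C\}$, which contains the zero function. If $x\succsim y$, then $u(x)\ge u(y)$ for all $u\in\mathcal U$. If $x\not\succsim y$, Lemmas 4 and 2 give a linear $f$ with $f\ge0$ on $C$ and $f(x-y)<0$. Then $u_f\in\mathcal U$ and $u_f(x)<u_f(y)$. ∎

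**Proof of Corollary 1.** Combine Lemma 5 with the implication (c) $\Rightarrow$ (a). ∎

**Proof of Corollary 2.** The proof of (a) $\Rightarrow$ (b) is unchanged. For the converse, let $L$ be the set of all mixture-preserving functions on $M$. Following Mongin (2001), consider the map
$$\iota:M\to\mathbb R^L,\qquad \iota(x)=(u(x))_{u\in L}.$$
It carries mixtures to convex combinations, so $M'=\iota(M)$ is convex.

The weak topology on $M$ is the one pulled back by $\iota$ from the product topology. Hence the closed graph of $\succsim$ is the preimage under $\iota\times\iota$ of a closed subset $\succsim'$ of $M'\times M'$. That is, $x\succsim y$ if and only if $\iota(x)\succsim'\iota(y)$. Since $\iota$ maps onto $M'$ and preserves mixtures, $\succsim'$ is a mixture preorder. By Corollary 1 it has a multi-representation $\mathcal U'$. Then $\{u\circ\iota\mid u\in\mathcal U'\}$ is a multi-representation of $\succsim$. ∎

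**Proof of Theorem 2.** Let $x\not\succsim y$ and $v=x-y$. I claim that for some $\delta>0$ the set $D=v+\delta(M-M)$ is disjoint from $C$.

Suppose not. Then there are $a_n,b_n\in M$ with $v+4^{-n}(a_n-b_n)\in C$ for all $n\ge1$. Put
$$b=\sum_{n\ge1}2^{-n}b_n,\qquad r_n=b+4^{-n}(a_n-b_n).$$
Both are countable mixtures of points of $M$: in $r_n$, part of the weight of $b_n$ has been moved to $a_n$. So $b,r_n\in M$. Since $M$ is bounded, $r_n\to b$.

Let $q=\frac12(y+b)$ and $p_n=\frac12(x+r_n)$. Then
$$p_n-q=\tfrac12\bigl(v+4^{-n}(a_n-b_n)\bigr)\in C,$$
so $p_n\succsim q$ by Lemma 1. The upper section at $q$ is closed, and therefore $\frac12(x+b)\succsim\frac12(y+b)$. Independence gives $x\succsim y$, a contradiction. This proves the claim.

The set $D$ is convex and has $v$ as an internal point. Lemma 2 gives a linear $f$ with $f\ge0$ on $C$, $f(v)<0$ and $f\le0$ on $D$. The last property says that
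$$f(a-a')\le-f(v)/\delta\qquad\text{for all }a,a'\in M,$$
so $u_f$ is bounded. Hence the bounded functions $u_f$ with $f\ge0$ on $C$ form a multi-representation. ∎

**Proof of Theorem 3.** The set $P(X)$ is bounded and admits countable mixtures in the space of finite signed measures with the weak* topology. So Theorem 2 applies to it.

*Step 1 (countable $X$).* Let $u$ be a bounded mixture-preserving function on $P(X)$, and put $v(x)=u(\delta_x)$. Then $u(p)=\int v\,dp$ for finitely supported $p$. For each $\eta>0$, any $p\in P(X)$ can be written as $(1-\lambda)p'+\lambda r$ with $p'$ finitely supported, $r\in P(X)$ and $\lambda\le\eta$. Hence
$$\Bigl|u(p)-\int v\,dp\Bigr|=\lambda\Bigl|u(r)-\int v\,dr\Bigr|\le2\eta\sup|u| ,$$
and so $u(p)=\int v\,dp$. With Theorem 2, this proves the "if" part of (b). On a finite $X$ every $v$ is continuous, which proves the "if" part of (a).

For the counterexamples, let $K$ be a convex cone of signed measures with $K\cap(-K)=\{0\}$. Then the rule "$p\succsim q$ if and only if $p-q\in K$" defines an antisymmetric mixture preorder.

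*Step 2 (infinite $X$).* Take a sequence of distinct points of $X$ converging to some $z$, and label its terms $c,d,a_1,b_1,a_2,b_2,\dots$. Put
$$e_n=\delta_c-\delta_d+\delta_{a_n}-\delta_{b_n},\qquad K=\Bigl\{\sum_nt_ne_n\ \Big|\ t_n\ge0,\ \sum_nt_n<\infty\Bigr\}.$$
The coefficient $t_n$ is the mass at $a_n$, so $K\cap(-K)=\{0\}$.

If $p-q=\sum_nt_ne_n$ with $p,q\in P(X)$, then $t_n\le q(\{b_n\})$ and $t_n\le p(\{a_n\})$. The upper section at $q$ is therefore
$$P(X)\cap\Bigl\{q+\sum_nt_ne_n\ \Big|\ 0\le t_n\le q(\{b_n\})\Bigr\}.$$
The bounds $q(\{b_n\})$ are summable, so the set of admissible sequences $(t_n)$ is compact in $\ell^1$. The section is thus compact. The bounds $p(\{a_n\})$ show in the same way that the lower section at $p$ is compact.

For each $n$ we have $\frac12(\delta_c+\delta_{a_n})\succsim\frac12(\delta_d+\delta_{b_n})$. The two sides converge to $\frac12(\delta_c+\delta_z)$ and $\frac12(\delta_d+\delta_z)$. The difference of these limits is non-zero and has no mass at any $a_n$, so it is not in $K$. Thus the graph is not closed, and no family of continuous functions is an expected multi-utility. This completes (a).

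*Step 3 (uncountable $X$).* An uncountable compact metric space contains two disjoint Cantor sets $A$ and $B$. Let $\varphi:A\to B$ be a homeomorphism, and put
$$K=\{\varphi_*\mu-\mu\mid\mu\text{ is a finite, positive, purely atomic measure on }A\}.$$
This is a convex cone. Restricting its elements to $A$ shows that $K\cap(-K)=\{0\}$.

If $p-q=\varphi_*\mu-\mu$ with $p,q\in P(X)$, then restricting to $A$ and to $B$ gives $\mu\le q$ and $\varphi_*\mu\le p$. The purely atomic positive measures dominated by a fixed finite measure form a compact set in total variation, because their masses are bounded by a fixed summable sequence. As in Step 2, all upper and lower sections are compact.

Suppose $\mathcal V$ is an expected multi-utility. Since $\delta_{\varphi(a)}\succsim\delta_a$ for all $a\in A$, every $v\in\mathcal V$ satisfies $v\circ\varphi\ge v$ on $A$. Let $\nu$ be an atomless probability measure on $A$. Then $\int v\,d(\varphi_*\nu)\ge\int v\,d\nu$ for all $v\in\mathcal V$, so $\varphi_*\nu\succsim\nu$. This means that $\varphi_*\nu-\nu=\varphi_*\mu-\mu$ for some purely atomic $\mu$. Restricting to $A$ gives $\nu=\mu$, a contradiction. This completes (b). ∎

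**Proof of Theorem 4.** Suppose $\succsim$ is box continuous and $x\not\succsim y$. Take $D$ and $w=\frac12(x-y)$ as in Lemma 4, and let
$$\Phi=\{f\text{ linear on }V\mid f(w)=-1,\ f\le0\text{ on }D\}.$$
The set $\Phi$ is convex and pointwise closed. For each $z\in V$ there is $t>0$ with $w\pm tz\in D$, and then $|f(z)|\le1/t$ for all $f\in\Phi$. By Tychonoff's theorem, $\Phi$ is compact.

The cone $K=\bigcup_{t>0}tD$ is convex, has $w$ as an internal point, and is disjoint from $C$. Fix $c\in C$ and apply (S) to $\{c\}$ and $K$. The resulting $f$ is bounded above on the cone $K$, so $\sup_Kf=0$. Hence $f(w)<0\le f(c)$. After rescaling, $f\in\Phi$ and $f(c)\ge0$. Taking $c=0$ shows that $\Phi$ is non-empty.

Put $\mathcal U_{x,y}=\{u_f\mid f\in\Phi\}$, a non-empty, convex and pointwise compact set. Whenever $p\succsim q$, it contains some $u$ with $u(p)\ge u(q)$. On the other hand, all its members satisfy $u(x)-u(y)=-2$. The collection consisting of $\{0\}$ and all the sets $\mathcal U_{x,y}$ with $x\not\succsim y$ is therefore as required.

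Conversely, suppose that $\mathbb U$ represents $\succsim$ and that $x\not\succsim y$. Some $\mathcal U\in\mathbb U$ has $u(x)<u(y)$ for all its members. By compactness there is $\delta>0$ with $u(y)-u(x)\ge3\delta$ for all $u\in\mathcal U$. Also by compactness,
$$R(z)=\max_{u\in\mathcal U}\bigl(|u(z)-u(x)|+|u(z)-u(y)|\bigr)$$
is finite for each $z\in M$. Put $\varepsilon(z)=\min\{1,\delta/(1+R(z))\}$.

Each $u\in\mathcal U$ is within $\delta$ of $u(x)$ at every corner of $Q(x,\varepsilon)$, and hence on the whole box. Likewise, it is within $\delta$ of $u(y)$ on $Q(y,\varepsilon)$. Thus $u(p)<u(q)$ for all $u\in\mathcal U$, $p\in Q(x,\varepsilon)$ and $q\in Q(y,\varepsilon)$, and so $p\not\succsim q$. This is box continuity. The last assertion of the theorem follows from Lemma 5. ∎
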